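\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\H{\mathcal{H}}
\def\I{\mathcal{I}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\VV{\mathscr{V}}
\def\Vf{\mathscr{V}_{\mathrm{fin}}}
\def\DD{\mathscr{D}}
\def\Dp{\mathfrak{D}_{+}}
\def\Dm{\mathfrak{D}_{-}}
\def\unitary{\preccurlyeq}
\def\quasi{\preccurlyeq_{q}}
\def\phi{\varphi}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
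\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Mutually embeddable partial isometries]{Mutually Embeddable Partial Isometries and Reflectionless Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia, Martin, and Ross showed that two pre-orders on completely non-unitary partial isometries are governed by isometric and by bounded multipliers, and they identified the resulting equivalence classes for scalar inner Liv\v{s}ic functions. We describe the isometric multipliers by boundary identities, for arbitrary Liv\v{s}ic functions of finite size, and use this description to remove the inner hypothesis. For defect indices $(1,1)$, mutual embeddability implies unitary equivalence except precisely when the Liv\v{s}ic function is reflectionless on a set that is not an arc. For the weaker pre-order, the known description of the classes extends to inner functions of every finite size, and it fails for every scalar function that is not inner.

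\vspace{3mm}\noindent {\it Key words and phrases}: partial isometries, pre-order, Liv\v{s}ic function, multipliers, de Branges--Rovnyak spaces, reflectionless functions
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following question: if each of two partial isometries can be embedded in the other, must they be unitarily equivalent? For defect indices $(1,1)$ we determine exactly when the answer is yes.

Let $\VV_n$ be the class of completely non-unitary partial isometries whose kernel and cokernel have dimension $n$. Each $A\in\VV_n$ is determined up to unitary equivalence, written $\cong$, by its Liv\v{s}ic function $w_A$ \cite{Liv}. Garcia, Martin, and Ross \cite{GMR} write $A\unitary B$ if there is an isometry $X$ with
\begin{equation}\label{morph}
X(\Ker A)^\perp\subset(\Ker B)^\perp,\qquad XAx=BXx\quad\text{for } x\in(\Ker A)^\perp,
\end{equation}
and $A\quasi B$ if there is a bounded injective $X$ with these properties. The equivalence relations generated by these pre-orders are denoted by $\sim$ and $\sim_q$. Their main result \cite[Theorems 8.1 and 8.2]{GMR} says that the two pre-orders amount to the existence of isometric, respectively bounded, multipliers between spaces of analytic functions. For $n=1$ and inner Liv\v{s}ic functions they deduce that $\sim$ is unitary equivalence and that $\sim_q$ is similarity of the restrictions to the initial spaces \cite[Theorems 9.1 and 9.3]{GMR}. The first of these conclusions is stated without proof for matrix-valued inner functions \cite[Theorem 9.2]{GMR}.

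Much more is known about multipliers in the inner case. For scalar inner functions, isometric multipliers are described by work of Sarason, Crofoot, and Aleksandrov \cite{Sar,Cro,Ale}, and bounded ones by Fricain, Hartmann, and Ross \cite{FHR}. Martin \cite{Mar} characterizes $A\unitary B$ when $w_A$ is inner. The closest work on equivalence classes is that of Timotin \cite{Tim}. He proves that two completely non-unitary contractions of finite defect are unitarily equivalent if each is unitarily equivalent to the restriction of the other to an invariant subspace, and that this fails in $\VV_\infty$. It is remarked in \cite[Section 3]{Tim} that this relation agrees with $\unitary$ on $\VV_n$. However, it requires $XA=BX$ on $\Ker A$ as well, and it is strictly stronger. Indeed, Example \ref{jacobi} below shows by a direct computation that the conclusion of Timotin's theorem is false for $\sim$, already in $\VV_1$.

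We make no assumption that the Liv\v{s}ic functions are inner. Let $m$ be normalized Lebesgue measure on the unit circle $\T$. For a scalar Liv\v{s}ic function $w$ put $E_w=\{\zeta\in\T:|w(\zeta)|<1\}$, and call $w$ \emph{reflectionless} if $\overline w$ agrees almost everywhere on $E_w$ with a function in the closed unit ball of $H^\infty$ and
$$\int_{E_w}\frac{1+|w|^2}{1-|w|^2}\,dm=1 .$$
We first sharpen the multiplier theorem. For all finite defect indices, the isometric multipliers are the solutions of a pointwise identity on $\T$ subject to one scalar normalization (Theorem \ref{isomult}). For $A,B\in\VV_1$ we then prove: (i) $A\sim B$ if and only if either $A\cong B$, or $w_A$ and $w_B$ are reflectionless and $A\sim_qB$ (Theorem \ref{classes}); (ii) the $\sim$ class of $A$ is larger than its unitary equivalence class if and only if $w_A$ is reflectionless and $E_{w_A}$ is not an arc (Theorem \ref{rigid}); (iii) if $w_A$ is reflectionless on a finite union of arcs, its class consists of all reflectionless functions on that set (Theorem \ref{finitegap}); (iv) the $\sim_q$ class of $A$ is a similarity class, in the sense above, if and only if $w_A$ is inner (Theorems \ref{qinner} and \ref{qconverse}). The sufficiency in (iv) holds for every finite $n$. For $n\geqslant2$ we do not classify all $\sim$ classes. We do show that if $w_A$ is almost everywhere either unitary or a strict contraction, then only a reflectionless direct summand can make $\sim$ differ from $\cong$ (Theorem \ref{general}). This includes \cite[Theorem 9.2]{GMR} for finite $n$.

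Reflectionless functions come from the spectral theory of Jacobi and CMV matrices; see \cite{BRS}. Our integral condition adds absolute continuity to the usual definition. For sufficiently regular closed sets, Sodin and Yuditskii \cite{SY} and Peherstorfer and Yuditskii \cite{PY} modeled reflectionless operators on character-automorphic Hardy spaces (see also \cite{BLY}), and such spaces visibly have inner multipliers. Ahlfors functions are used in \cite{CEV} to exhibit a periodic structure in finite-gap CMV matrices. Our constructions follow these ideas, and (iii) should be seen as a version of that theory. The new points are that reflectionlessness is \emph{forced} by the existence of a single non-surjective isometric multiplier, and that the resulting criterion holds for arbitrary measurable sets.

\section{Partial isometries}

All Hilbert spaces are complex and separable. For a partial isometry $V$ on $\H=\H_V$ let $\I=(\Ker V)^\perp$ and $\F=\Ran V$ be its initial and final spaces. Let $P_\pm$ be the orthogonal projections onto the defect spaces $\Dp=\I^\perp$ and $\Dm=\F^\perp$. We attach the name of the operator to these symbols when necessary. Direct summands of operators in $\VV_n$ can have unequal indices, so we also use the class $\Vf$ of completely non-unitary partial isometries with $\dim\mathfrak D_\pm<\infty$. The unilateral shift on $H^2$ is denoted by $S$.

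\begin{Definition}
A bounded operator $X:\H_A\to\H_B$ satisfying \eqref{morph} is a \emph{morphism} from $A$ to $B$. It is an \emph{embedding} if it is isometric, and an \emph{isomorphism} if it is invertible and $X^{-1}$ is a morphism. An embedding $X$ of $V$ into itself is \emph{pure} if $\bigcap_kX^k\H=\{0\}$.
\end{Definition}

Thus $A$ and $B$ are isomorphic exactly when $A|_{\I_A}$ and $B|_{\I_B}$ are similar in the sense of \cite[Theorem 9.3]{GMR}.

\begin{Example}\label{jacobi}
For $s,t>0$ let $J_{s,t}$ be the Jacobi matrix with zero diagonal and off-diagonal entries $s,t,s,t,\dots$ in an orthonormal basis $e_0,e_1,\dots$. Let $V_{s,t}$ be the partial isometry with initial space $(J_{s,t}+i)\{e_0\}^\perp$ given by
$$V_{s,t}(J_{s,t}+i)x=(J_{s,t}-i)x,\qquad x\perp e_0 .$$
Its indices are $(1,1)$. A subspace on which it is unitary reduces $J_{s,t}$ and is orthogonal to the cyclic vector $e_0$, so $V_{s,t}\in\VV_1$. The isometry $Xe_k=e_{k+1}$ satisfies $XJ_{s,t}x=J_{t,s}Xx$ for $x\perp e_0$. Hence $V_{s,t}\unitary V_{t,s}$, and by symmetry $V_{s,t}\sim V_{t,s}$. On the other hand, $V_{s,t}$ determines the subspace $\{e_0\}^\perp=(I-V_{s,t})\I$ and the action of $J_{s,t}$ on it. Therefore
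$$s=\sup\{|\ip{J_{s,t}x}{e_0}|:x\perp e_0,\ \|x\|=1\}$$
is a unitary invariant of $V_{s,t}$, and $V_{s,t}\not\cong V_{t,s}$ when $s\ne t$.
\end{Example}

\begin{Lemma}\label{defect}
Let $V$ be a completely non-unitary partial isometry. Suppose that $D\geqslant0$ is bounded, that $\ip{DVx}{Vx}=\ip{Dx}{x}$ for $x\in\I$, and that $\ip{De}{e}=0$ for $e\in\Dp\cup\Dm$. Then $D=0$.
\end{Lemma}

\begin{proof}
Positivity gives $DP_\pm=P_\pm D=0$. Hence $V^*DV=D$ and $VD=VV^*DV=DV$. The closure of $\Ran D$ therefore reduces $V$. It is orthogonal to both defect spaces, so $V$ is unitary on it, and it must be $\{0\}$.
\end{proof}

A self-embedding of $V$ need not commute with $V$. Its Wold decomposition nevertheless reduces $V$.

\begin{Proposition}\label{wold}
Let $X$ be a self-embedding of $V\in\Vf$, and put $\H_0=\bigcap_kX^k\H$ and $\H_1=\H_0^\perp$. Then $V=V_0\oplus V_1$ on $\H_0\oplus\H_1$, the unitary $X|_{\H_0}$ commutes with $V_0$, and $X|_{\H_1}$ is a pure self-embedding of $V_1$.
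\end{Proposition}

\begin{proof}
Let $\M$ be $\I$ or $\F$. Then $X\M\subset\M$, so $X^*$ restricts to a contraction of the finite-dimensional space $\M^\perp$. Thus $\M^\perp=\mathcal N_0\oplus\mathcal N_1$, where $\mathcal N_0$ is spanned by eigenvectors of $X^*$ with unimodular eigenvalues and $X^{*k}\to0$ on $\mathcal N_1$. Those eigenvectors are also eigenvectors of $X$. Hence $X\mathcal N_0=\mathcal N_0\subset\H_0$, while $\mathcal N_1\subset\H_1$. It follows that
$$\M=(\H_0\ominus\mathcal N_0)\oplus(\H_1\ominus\mathcal N_1)$$
is the Wold decomposition of $X|_\M$. The unitary $V:\I\to\F$ intertwines $X|_\I$ and $X|_\F$, so it maps $\I\cap\H_j$ onto $\F\cap\H_j$ for $j=0,1$. It vanishes on $\H_j\ominus(\I\cap\H_j)$, and for $j=0$ this last space is invariant under $X$. All the assertions follow.
\end{proof}

\begin{Corollary}\label{split}
If $A,B\in\Vf$ and $A\sim B$, then $A=A_0\oplus A_1$ and $B=B_0\oplus B_1$, where $A_0\cong B_0$, $A_1\sim B_1$, and both $A_1$ and $B_1$ have pure self-embeddings. Summands may act on the zero space.
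\end{Corollary}

\begin{proof}
Let $X:A\to B$ and $Y:B\to A$ be embeddings, and decompose $A$ and $B$ by applying Proposition \ref{wold} to $YX$ and $XY$. The self-embedding $Z(x,y)=(Yy,Xx)$ of $A\oplus B$ has the same Wold subspaces as $Z^2=YX\oplus XY$. On the first of them $Z$ is unitary and commutes with $A_0\oplus B_0$, which gives $A_0\cong B_0$. The invariance of the second gives $A_1\sim B_1$.
\end{proof}

\section{Model spaces}

A \emph{Schur function} is a contractive matrix-valued analytic function on the unit disk $\D$. We identify functions of bounded type with their boundary values. Subsets of $\T$ and relations on $\T$ are understood modulo null sets. We write $H^2_-=L^2\ominus H^2$, and we refer to \cite{Dur} for standard facts about Hardy spaces.

The Liv\v{s}ic function of $V\in\Vf$ is the Schur function
$$w(z)=w_V(z)=zP_-(I-zV^*)^{-1}|_{\Dp}:\Dp\to\Dm .$$
It is also the Sz.-Nagy--Foias characteristic function of $V$. Up to constant unitary factors it is a complete unitary invariant, and every Schur function vanishing at $0$ occurs \cite[Chapter VI]{NF}. For $x\in\H$ put $\widehat x=(f_x,g_x)\in H^2(\Dm)\oplus H^2_-(\Dp)$, where
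$$f_x(z)=P_-(I-zV^*)^{-1}x\quad(|z|<1),\qquad g_x(z)=P_+(zI-V)^{-1}x\quad(|z|>1).$$
Then $P_-x=f_x(0)$ and $P_+x=\lim_{z\to\infty}zg_x(z)$. Direct calculation gives, on $\T$,
\begin{equation}\label{action}
\widehat{Vx}=\zeta(\widehat x-\widehat{P_+x}),\qquad\widehat{V^*x}=\overline\zeta(\widehat x-\widehat{P_-x}),
\end{equation}
\begin{equation}\label{kernels}
\widehat e=(e,w^*e)\quad(e\in\Dm),\qquad\widehat e=\overline\zeta(we,e)\quad(e\in\Dp).
\end{equation}
At each point of $\T$ define a matrix and a quadratic form on $\Dm\oplus\Dp$ by
$$W_w=\begin{bmatrix}I&w\\w^*&I\end{bmatrix},\qquad
q_w(\xi)=\begin{cases}\ip{W_w\eta}{\eta}&\text{if }\xi=W_w\eta,\\+\infty&\text{if }\xi\notin\Ran W_w.\end{cases}$$
By \eqref{kernels}, the values $\widehat x(\zeta)$ with $x\in\Dm+\Dp$ fill out $\Ran W_w(\zeta)$. We use the standard functional model in its two-component form \cite[Chapter VI]{NF}, \cite{NV}.

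\begin{Theorem}[Sz.-Nagy--Foias, de Branges--Rovnyak]\label{model}
The map $x\mapsto\widehat x$ is unitary from $\H$ onto
$$\DD(w)=\Big\{(f,g)\in H^2(\Dm)\oplus H^2_-(\Dp):\ \|(f,g)\|^2:=\int_\T q_w(f,g)\,dm<\infty\Big\}.$$
Moreover, $\Re\ip{(I+zV^*)(I-zV^*)^{-1}x}{x}$ is the Poisson integral of $q_w(\widehat x)$.
\end{Theorem}

In the notation of \cite{NF}, $x$ is a pair $(f,u)\in H^2\oplus\overline{\Delta L^2}$, with $\Delta=(I-w^*w)^{1/2}$, such that $g=w^*f+\Delta u\in H^2_-$. Then $q_w(f,g)=\|f\|^2+\|u\|^2$, which dominates both $\|f\|^2$ and $\|g\|^2$. The last assertion of the theorem expresses that multiplication by $\zeta$ is a unitary dilation of $V$. We identify $\H$ with $\DD(w)$. The spaces $V^k\Dm$ and $V^{*k}\Dp$, $k\geqslant0$, have dense span, since a vector orthogonal to them has $\widehat x=0$. So by \eqref{action} and \eqref{kernels}, the bounded pairs are dense in $\DD(w)$.

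The next lemma is a boundary form of Chumakin's formula for generalized resolvents \cite{Chu}.

\begin{Lemma}\label{resolvent}
Let $v$ be a Schur function with values $v(z):\Dm\to\Dp$, and put $C(z)=V^*+v(z)P_-$ and $h=v(I-wv)^{-1}$. For $x\in\H$, the nonnegative harmonic function $\Re\ip{(I+zC(z))(I-zC(z))^{-1}x}{x}$ has boundary values
$$q_w(f_x,g_x)+2\Re\ip{hf_x}{g_x}.$$
In particular, this expression is nonnegative and its integral is at most $\|x\|^2$.
\end{Lemma}

\begin{proof}
Each $C(z)$ is a contraction. Since $\|w(z)\|\leqslant|z|$, the function $h$ is analytic and of bounded type. Put $R=(I-zV^*)^{-1}$ and $y=(I-zC(z))^{-1}x$. Then $y=Rx+zRvP_-y$, and applying $P_-$ gives $P_-y=(I-wv)^{-1}f_x(z)$. Since $\overline zP_+R^*x=g_x(1/\overline z)$, we obtain
$$\ip yx=\ip{Rx}x+\ip{h(z)f_x(z)}{g_x(1/\overline z)}.$$
The harmonic function in question is $2\Re\ip yx-\|x\|^2$, and it equals $\|x\|^2$ at $0$. Now apply Theorem \ref{model} and Fatou's lemma.
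\end{proof}

\section{Embeddings and multipliers}

From now on $a=w_A$ and $b=w_B$. Let $A,B\in\Vf$, and consider pairs of matrix functions with entries in $H^2$,
\begin{equation}\label{pair}
\Phi(z):\Dm(A)\to\Dm(B),\qquad\Psi(z):\Dp(B)\to\Dp(A).
\end{equation}
Such a pair is a \emph{multiplier} if $(f,g)\mapsto(\Phi f,\Psi^*g)$ maps $\DD(a)$ into $\DD(b)$. The following is the multiplier theorem of \cite{GMR} in the present coordinates. We include the proof since we need unequal indices.

\begin{Proposition}\label{mult}
The morphisms $X$ from $A$ to $B$ are exactly the multipliers, and
\begin{equation}\label{symbols}
\Phi(z)=P_-^B(I-zB^*)^{-1}X|_{\Dm(A)},\qquad\Psi(z)^*=P_+^B(I-\overline zB)^{-1}X|_{\Dp(A)}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $X$ be a morphism and define $\Phi,\Psi$ by \eqref{symbols}. For $|z|<1$ and $|z|>1$ respectively,
$$x-f_x(z)=(A-z)A^*(I-zA^*)^{-1}x,\qquad x-zg_x(z)=(z-A)A^*A(z-A)^{-1}x .$$
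Both vectors lie in $(A-z)\I_A$, which $X$ maps into $(B-z)\I_B$. For $y$ in the latter space, \eqref{action} gives $f_y(z)=0$, respectively $g_y(z)=0$. Hence $f_{Xx}(z)=\Phi(z)f_x(z)$ and $g_{Xx}(z)=\Psi(1/\overline z)^*g_x(z)$. Conversely, a multiplier defines a bounded operator $X$ by the closed graph theorem. It satisfies $P_+^BX=\Psi(0)^*P_+^A$, and so it is a morphism by \eqref{action}.
\end{proof}

We now determine which pairs give embeddings. It is not assumed in advance that the pair is a multiplier.

\begin{Theorem}\label{isomult}
Let $A,B\in\Vf$. A pair \eqref{pair} is an isometric multiplier from $\DD(a)$ to $\DD(b)$ if and only if there is a Schur function $v$, with values $v(z):\Dm(A)\to\Dp(A)$, such that $h=v(I-av)^{-1}$ satisfies
\begin{enumerate}
\item $q_b(\Phi f,\Psi^*g)=q_a(f,g)+2\Re\ip{hf}{g}$ at almost every $\zeta\in\T$, for all vectors $(f,g)\in\Ran W_a(\zeta)$;
\item $\int_\T\Re\tr(ah)\,dm=0$.
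\end{enumerate}
Consequently, $A\unitary B$ if and only if \textup{(1)} and \textup{(2)} have a solution $(\Phi,\Psi,v)$.
\end{Theorem}

\begin{proof}
Suppose that (1) holds. By Lemma \ref{resolvent}, $\int q_b(\Phi f_x,\Psi^*g_x)\,dm\leqslant\|x\|^2$. In particular $\Phi f_x\in H^1\cap L^2=H^2$, and likewise $\Psi^*g_x\in H^2_-$. Thus the pair defines a contractive morphism $X$. The operator $D=I-X^*X\geqslant0$ satisfies $\ip{DAx}{Ax}=\ip{Dx}x$ on $\I_A$. By (1) and \eqref{kernels}, $\ip{De}e$ equals
$$-2\int\Re\ip{ahe}e\,dm\quad(e\in\Dm(A)),\qquad-2\int\Re\ip{hae}e\,dm\quad(e\in\Dp(A)).$$
Since $\tr(ah)=\tr(ha)$, all these nonnegative numbers vanish if and only if (2) holds. By Lemma \ref{defect}, this happens if and only if $X$ is isometric.

It remains to show that every embedding $X$ satisfies (1) for some $v$. Use $X$ to regard $\H_A$ as a subspace of $\H_B$, and write
$$B^*=\begin{bmatrix}T_{11}&T_{12}\\T_{21}&T_{22}\end{bmatrix}\ \text{on }\H_A\oplus\H_A^\perp,\qquad C(z)=T_{11}+zT_{12}(I-zT_{22})^{-1}T_{21}.$$
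The function $C$ is the transfer function of a contraction, so it is contractive on $\D$. By the Schur complement formula, the compression of $(I-zB^*)^{-1}$ to $\H_A$ is $(I-zC(z))^{-1}$. For $x\in\I_A$ we have $B^*Ax=B^*Bx=x$, and hence $C(z)Ax=x$. A contraction that maps $\F_A$ isometrically onto $\I_A$ maps $\Dm(A)$ into $\Dp(A)$. Thus $C(z)=A^*+v(z)P_-^A$ for a Schur function $v$. Comparing Lemma \ref{resolvent} for $A$ with Theorem \ref{model} for $B$, we see that for each $x$ the identity in (1) holds almost everywhere with $(f,g)=\widehat x(\zeta)$. Letting $x$ run through a countable dense subset of $\Dm(A)+\Dp(A)$ gives (1).
\end{proof}

\begin{Remark}
For scalar inner $a$ and $b$, the conditions become $a\Phi=b\overline\Psi$, $|\Phi|^2=(1-|v|^2)/|1-av|^2$, and $\|\Phi\|_{H^2}=1$. This is the known description by Aleksandrov--Clark measures \cite{Sar,Ale}.
\end{Remark}

\section{Reflectionless functions}

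Let $w$ be the Liv\v{s}ic function of $V\in\Vf$ and let $E=E_w=\{\zeta\in\T:\|w(\zeta)\|<1\}$. This is the set on which $W_w$ is invertible. On $E$ put
$$p_w(f,g)=\ip{(I-ww^*)^{-1}f}f+\ip{(I-w^*w)^{-1}g}g,\qquad\kappa=w^*(I-ww^*)^{-1}.$$
Inverting $W_w$, and using $q_w(f,\pm g)\geqslant0$, we find that
\begin{equation}\label{qp}
q_w(f,g)=p_w(f,g)-2\Re\ip{\kappa f}g,\qquad|2\Re\ip{\kappa f}g|\leqslant p_w(f,g)\quad\text{on }E.
\end{equation}
Where $w$ is unitary, $q_w(f,g)$ equals $\|f\|^2$ if $f=wg$ and is infinite otherwise.

\begin{Definition}
We call $w$ \emph{uniform} if it is unitary on $\T\setminus E$. A uniform $w$ is \emph{reflectionless} if $w^*$ agrees on $E$ with a Schur function $v$ and
\begin{equation}\label{mass}
\int_E(I+ww^*)(I-ww^*)^{-1}dm=I,\qquad\int_E(I+w^*w)(I-w^*w)^{-1}dm=I.
\end{equation}
\end{Definition}

Scalar functions and square inner functions are uniform, and so are direct summands of uniform functions. If $w^*$ agrees on $E$ with a Schur function $v$, then $h=\kappa$ on $E$ in Lemma \ref{resolvent}, and therefore
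\begin{equation}\label{bessel}
\int_Ep_w(\widehat x)\,dm\leqslant\|x\|^2,\qquad x\in\H.
\end{equation}
Let $\mathscr A_E$ be the set of scalar $\theta\in H^\infty$ that are real on $\T\setminus E$, and write $M_\theta(f,g)=(\theta f,\overline\theta g)$. If $w$ is uniform and \eqref{bessel} holds, then by \eqref{qp} every $\theta\in\mathscr A_E$ gives a multiplier of $\DD(w)$, with
\begin{equation}\label{Mtheta}
\|M_\theta x\|^2\leqslant\int_{\T\setminus E}|\theta|^2\|f_x\|^2dm+2\int_E|\theta|^2p_w(\widehat x)\,dm .
\end{equation}
Such functions $\theta$ are supplied by Pommerenke's formula for the Ahlfors function \cite{Pom}. For measurable $K\subset\T$ with $0<m(K)<1$, put
$$F_K(z)=\exp\Big(\frac{\pi i}2\int_K\frac{\zeta+z}{\zeta-z}\,dm(\zeta)\Big),\qquad\alpha_K=\frac{1-F_K}{1+F_K}.$$
The function $F_K$ maps $\D$ into the open first quadrant. It is purely imaginary on $K$ and positive on $\T\setminus K$. Hence $\alpha_K$ maps $\D$ into $\D\setminus\R$, is unimodular on $K$, and has values in $(-1,1)$ on $\T\setminus K$. We also set $\alpha_\T(z)=z$.

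\begin{Theorem}\label{pure}
Suppose that $V\in\Vf$ acts on a nonzero space and that $w=w_V$ is uniform. The following are equivalent:
\begin{enumerate}
\item $V$ has a pure self-embedding;
\item $w$ is reflectionless;
\item $\|x\|^2=\int_Ep_w(\widehat x)\,dm$ for all $x\in\H$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By \eqref{kernels}, condition \eqref{mass} says that the identity in (3) holds on both defect spaces.

$(2)\Rightarrow(3)$. By \eqref{bessel}, there is a bounded $D\geqslant0$ with $\ip{Dx}x=\|x\|^2-\int_Ep_w(\widehat x)\,dm$. By \eqref{action} and \eqref{mass}, Lemma \ref{defect} applies to $D$.

$(3)\Rightarrow(1)$. We have $m(E)>0$, and $M_{\alpha_E}$ is an isometric multiplier. If $x$ is in the range of every power of $M_{\alpha_E}$, then $f_x(z)$ and $g_x(1/\overline z)$ are $O(|\alpha_E(z)|^k)$ as $k\to\infty$ for each $z\in\D$. Hence $x=0$.

$(1)\Rightarrow(2)$. Let $X$ be a pure self-embedding with multiplier $(\Phi,\Psi)$. Then $X^k$ has multiplier $(\Phi^k,\Psi^k)$, and $X^k\to0$ weakly. By \eqref{symbols}, the eigenvalues of $\Phi(z)$ and $\Psi(z)$ lie in $\D$ for every $z\in\D$. Let $L(z)$ be the linear map $T\mapsto\Psi(z)T\Phi(z)$ on operators $T:\Dm\to\Dp$. Its eigenvalues are the products of those of $\Phi(z)$ and $\Psi(z)$. Hence the functions
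$$d_s=\det(I-sL),\qquad0<s\leqslant1,$$
are bounded, analytic, and zero-free on $\D$. In particular, $I-L$ is invertible almost everywhere on $\T$.

We first construct $v$. For this we may assume $m(E)>0$. Let $v_k$ and $h_k$ be given by Theorem \ref{isomult} for $X^k$. On $E$ the vectors $f$ and $g$ in that theorem are arbitrary. Substituting \eqref{qp} and separating the diagonal and off-diagonal terms, we get
\begin{equation}\label{invariance}
p_w(\Phi^kf,\Psi^{*k}g)=p_w(f,g),\qquad h_k=\kappa-L^k\kappa\qquad\text{on }E.
\end{equation}
Thus $h_k=(I+L+\dots+L^{k-1})h_1$ on $E$. Both sides are of bounded type, so this identity holds in $\D$, and there $h_k\to(I-L)^{-1}h_1$ pointwise. Let $v$ be the locally uniform limit of a subsequence of $(v_k)$, and put $h=v(I-wv)^{-1}$. Then $(I-L)h=h_1$ in $\D$, so $(I-L)h=(I-L)\kappa$ on $E$. Hence $h=\kappa$ on $E$, and there
$$v=(I+hw)^{-1}h=(I+\kappa w)^{-1}\kappa=w^*.$$
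In particular, \eqref{bessel} and \eqref{Mtheta} are available.

It now suffices to prove (3), which implies \eqref{mass}. Since $\|x\|=\|X^kx\|$, we have
\begin{equation}\label{iterate}
\|x\|^2-\int_Ep_w(\widehat x)\,dm=\int_{\T\setminus E}\|\Phi^kf_x\|^2dm-\int_E2\Re\ip{(L^k\kappa)f_x}{g_x}\,dm .
\end{equation}
By \eqref{qp} and \eqref{invariance}, $|2\Re\ip{(L^k\kappa)f}g|\leqslant p_w(f,g)$ on $E$ for all $f$, $g$, and $k$. So the sequence $L^k\kappa$ is bounded at almost every point of $E$, and its Ces\`aro means $N^{-1}(I-L)^{-1}(\kappa-L^N\kappa)$ tend to zero. By dominated convergence, the Ces\`aro means of the last integral in \eqref{iterate} tend to zero. This finishes the proof if $E=\T$.

Otherwise both defect spaces have the same dimension $n$. On $\T\setminus E$ the multiplier preserves the relation $f=wg$, so $\Phi w=w\Psi^*$. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\Phi$ at such a point and let $\rho=\max_i|\lambda_i|\leqslant1$. Then $d_s=\prod_{i,j}(1-s\lambda_i\overline{\lambda_j})$ is real, and $d_1\ne0$ forces $\rho<1$. Thus $\Phi^k\to0$ on $\T\setminus E$. To pass to the limit under the integral we need a majorant. Newton's interpolation formula and the Cayley--Hamilton theorem give
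$$\Phi^k=\sum_{j=0}^{n-1}c_{k,j}(\Phi-\lambda_1)\cdots(\Phi-\lambda_j),\qquad|c_{k,j}|\leqslant\binom kj\rho^{k-j}\leqslant(1-\rho)^{-j},$$
for $k\geqslant n$, where the $c_{k,j}$ are divided differences of $t^k$. Consequently
$$\|\Phi^kf_x\|\leqslant C_n(1-\rho)^{-n}\sum_{j=0}^{n-1}\|f_{X^jx}\|\qquad\text{on }\T\setminus E.$$
For $s<1$ the function $\theta_s=(d_1/d_s)^n$ belongs to $\mathscr A_E$, and $|\theta_s|\leqslant C_{n,s}(1-\rho)^n$ on $\T\setminus E$. So for $y=M_{\theta_s}x$ the functions $\|\Phi^kf_y\|$ have a common majorant in $L^2(\T\setminus E)$. Taking Ces\`aro means in \eqref{iterate} now proves (3) for $y$. Finally, $|1-t|\leqslant2|1-st|$ for $|t|\leqslant1$, so $\theta_s\to1$ boundedly almost everywhere as $s\to1$. By \eqref{Mtheta}, applied to $\theta_s-1$, we have $y\to x$. By \eqref{bessel}, the identity (3) passes to the limit.
\end{proof}

\begin{Remark}\label{record}
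We record two facts for later use. If $w$ is reflectionless, then by (3) and \eqref{qp}, $\DD(w)$ consists of all $(f,g)\in H^2\oplus H^2_-$ such that $f=wg$ on $\T\setminus E$ and $\int_Ep_w(f,g)\,dm<\infty$. Also, the proof shows that when $w$ is scalar, the multiplier of a pure self-embedding satisfies $|\Phi|=1$ on $E$ and $|\Phi|<1$ on $\T\setminus E$.
\end{Remark}

\begin{Example}\label{everyE}
Every set of positive measure is $E_w$ for a scalar reflectionless $w$. For $E=\T$, \eqref{mass} shows that $w=0$ is the only choice. If $0<m(E)<1$, put $F=F_E$ and $c=F(0)\in\T$, and define Schur functions
$$w=\frac{F-c}{F-\overline c},\qquad v=\frac{F+\overline c}{F+c}.$$
Then $w(0)=0$, $E_w=E$, and $v=\overline w$ on $E$. The function
$$G=\frac{1+wv}{1-wv}=\frac{F-F^{-1}}{c-\overline c}$$
is in $H^1$, because $F$ and $F^{-1}$ take their values in quadrants. It is purely imaginary on $\T\setminus E$. Hence $\int_E\Re G\,dm=G(0)=1$, which is \eqref{mass}.
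\end{Example}

\section{Equivalence classes}

We begin with a result for all finite defect indices.

\begin{Theorem}\label{general}
Let $A,B\in\VV_n$ with $n<\infty$ and $A\sim B$. Then $A\cong B$ in each of the following cases:
\begin{enumerate}
\item $w_A$ is uniform, and no restriction of $A$ to a nonzero reducing subspace has a reflectionless Liv\v{s}ic function (for example, $w_A$ is inner);
\item $\|w_A\|<1$ almost everywhere on $\T$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Decompose $A$ and $B$ as in Corollary \ref{split}. In case (1), Theorem \ref{pure} shows that $A_1$ acts on the zero space, and then so does $B_1$.

In case (2), apply Theorem \ref{isomult} to an embedding of $A$ into $B$. We have $0<q_b(\Phi f,0)<\infty$ for $f\ne0$ and $0<q_b(0,\Psi^*g)<\infty$ for $g\neq0$. So the square matrices $\Phi$ and $\Psi$ are invertible almost everywhere, and so is $W_b$. Thus $E_a=E_b=\T$. By Theorem \ref{pure} and \eqref{mass}, the Liv\v{s}ic functions of $A_1$ and $B_1$ vanish. They have the same size because $A_0\cong B_0$. Hence $A_1\cong B_1$.
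\end{proof}

We now turn to $\VV_1$, where multipliers are pairs $(\phi,\psi)$ of scalar functions. If $A\in\VV_1$ is reducible, its two summands have indices $(0,1)$ and $(1,0)$, and so $w_A=0$.

\begin{Proposition}\label{upgrade}
Let $A,B\in\VV_1$ have reflectionless Liv\v{s}ic functions with $E_a=E_b=E$, and put $r=\big((1-|b|^2)/(1-|a|^2)\big)^{1/2}$ on $E$. The following are equivalent:
\begin{enumerate}
\item $A\unitary B$;
\item $A\quasi B$;
\item there is a nonzero $\phi\in H^2$ with $a\phi=b\overline\phi$ on $\T\setminus E$ and $|\phi|\leqslant r$ on $E$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\mathcal C$ be the set of all $\phi\in H^2$ that satisfy the two boundary conditions in (3). Clearly (1) implies (2).

$(2)\Rightarrow(3)$. Let $(\phi,\psi)$ be a multiplier of norm one. For $K\subset E$ with $0<m(K)<1$, apply it to $M_{\alpha_K}^kx$. Theorem \ref{pure} gives
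$$\int_E|\alpha_K|^{2k}p_b(\phi f_x,\overline\psi g_x)\,dm\leqslant\int_E|\alpha_K|^{2k}p_a(f_x,g_x)\,dm .$$
Letting $k\to\infty$ replaces $|\alpha_K|^{2k}$ by the indicator function of $K$. Since $K$ and $x$ are arbitrary, $p_b(\phi f,\overline\psi g)\leqslant p_a(f,g)$ on $E$ for all $(f,g)\in\C^2$. That is, $|\phi|\leqslant r$ and $|\psi|\leqslant r$ on $E$. On $\T\setminus E$ we have $a\phi=b\overline\psi$, and by conjugation $a\psi=b\overline\phi$. Hence $(\phi+\psi)/2$ and $i(\phi-\psi)/2$ lie in $\mathcal C$, and one of them is nonzero.

$(3)\Rightarrow(1)$. Let $\phi\in\mathcal C$. By Remark \ref{record}, $(\phi,\phi)$ maps the bounded pairs in $\DD(a)$ into $\DD(b)$. By Theorem \ref{pure} it does so contractively, and isometrically if $|\phi|=r$ on $E$. By density the same holds on all of $\DD(a)$. Applying it to $(1,\overline a)$ gives $\|\phi\|_{H^2}\leqslant1$. The closed convex set $\mathcal C$ is therefore weakly compact.

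Fix $\lambda\in\D$ at which some member of $\mathcal C$ is nonzero, and choose $\phi\in\mathcal C$ maximizing $|\phi(\lambda)|$. It suffices to show that $|\phi|=r$ on $E$. If not, there are $\varepsilon>0$ and $K\subset E$ with $0<m(K)<1$ such that $|\phi|\leqslant e^{-\varepsilon}r$ on $K$. Put
$$\eta=\frac{\alpha_K-\Re\alpha_K(\lambda)}{\Im\alpha_K(\lambda)},\qquad\theta=\exp\big(-\varepsilon\eta^2/\|\eta\|_\infty^2\big).$$
Then $|\theta|\leqslant e^\varepsilon$ everywhere, and $0<\theta\leqslant1$ on $\T\setminus K$ because $\eta$ is real there. So $\theta\phi\in\mathcal C$. But $\eta(\lambda)=i$ gives $\theta(\lambda)>1$, contrary to maximality.
\end{proof}

\begin{Theorem}\label{classes}
For $A,B\in\VV_1$ we have $A\sim B$ if and only if either $A\cong B$, or $a$ and $b$ are reflectionless and $A\sim_qB$. The second alternative holds if and only if $a$ and $b$ are reflectionless, $E_a=E_b$, and condition \textup{(3)} of Proposition \ref{upgrade} holds for both $(a,b)$ and $(b,a)$.
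\end{Theorem}

\begin{proof}
Suppose that $A\sim B$ and $A\not\cong B$. Then $A_1$ and $B_1$ in Corollary \ref{split} act on nonzero spaces. If $A=A_1$, then $a$ is reflectionless by Theorem \ref{pure}. Otherwise $A$ is reducible and $a=0$, which is also reflectionless. The same argument applies to $b$, and obviously $A\sim_qB$.

A multiplier from $\DD(a)$ to $\DD(b)$ satisfies $\phi f=b\overline\psi g$ on $E_a\setminus E_b$ for all $(f,g)\in\C^2$. So it is zero if this set has positive measure. Hence $A\sim_qB$ implies $E_a=E_b$, and the remaining assertions follow from Proposition \ref{upgrade}.
\end{proof}

We can now say exactly when the conclusion of \cite[Theorem 9.1]{GMR} holds. The whole circle counts as an arc.

\begin{Theorem}\label{rigid}
For $A\in\VV_1$, the following are equivalent:
\begin{enumerate}
\item every $B\in\VV_1$ with $A\sim B$ is unitarily equivalent to $A$;
\item either $w_A$ is not reflectionless, or $E_{w_A}$ is an arc.
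\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem \ref{classes} we may assume that $a$ is reflectionless. Put $E=E_a$. If $E=\T$, both statements hold, by Theorem \ref{general}. So assume $0<m(E)<1$. Then $a\ne0$ and $A$ is irreducible.

$(2)\Rightarrow(1)$. By Theorem \ref{classes}, it suffices to show that the arc $E$ determines $A$ up to unitary equivalence. Let $\Omega$ be the complement of the closed arc in the Riemann sphere. Let $\beta_0$ and $\beta_\infty$ be conformal maps of $\Omega$ onto $\D$ that vanish at $0$ and $\infty$ respectively. By the maximum principle we may normalize them so that $\beta_0=z\beta_\infty$. Also $\beta_\infty=\tau\circ\beta_0$ for an automorphism $\tau$ of $\D$. All of this depends only on $E$.

Let $X_0$ multiply both $f_x$ (inside $\T$) and $g_x$ (outside $\T$) by $\beta_0$, and define $X_\infty$ in the same way using $\beta_\infty$. By Theorem \ref{pure} and Remark \ref{record}, these are isometries of $\DD(a)$ with ranges
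$$\{x:f_x(0)=0\}=\F\qquad\text{and}\qquad\{x:\lim_{z\to\infty}zg_x(z)=0\}=\I .$$
The isometry $X_0$ has corank one and is pure, since $|\beta_0|<1$ on $\Omega$. So $X_0\cong S$. Moreover $X_\infty=\tau(X_0)$, and $AX_\infty=X_0$ by \eqref{action}. Therefore $A=X_0X_\infty^*\cong S\tau(S)^*$.

$(1)\Rightarrow(2)$. The space $\H$ is infinite-dimensional by Theorem \ref{pure}, so complete non-unitarity gives $\I\ne\F$. Let $A'$ be the partial isometry on $\F$ that has initial space $\I\cap\F$ and agrees with $A$ there. Then $A'\in\VV_1$ and $A'\unitary A$. With $\alpha=\alpha_E$ and $\gamma=\alpha(0)$, the function
$$\theta=\frac{(\alpha-\gamma)(\alpha-\overline\gamma)}{(1-\overline\gamma\alpha)(1-\gamma\alpha)}$$
belongs to $\mathscr A_E$, is unimodular on $E$, and vanishes at $0$. So $M_\theta$ is a self-embedding of $A$ with range in $\F$, and hence an embedding of $A$ into $A'$. By (1), $A\cong A'$.

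It follows that $A$ has a self-embedding $X$ whose range is exactly $\F$. By Proposition \ref{wold} and irreducibility, $X$ is pure, so $X\cong S$. By Beurling's theorem, the invariant subspace $\I\neq\F$ is the range of $\tau(X)$ for an automorphism $\tau$ of $\D$ whose zero $c$ is not $0$. The isometry $A\tau(X)$ commutes with $X$ and has the same range as $X$. After multiplying $\tau$ by a unimodular constant, we thus have $A\tau(X)=X$. If $(\phi,\psi)$ is the multiplier of $X$, this gives
$$R(\phi(z))=z,\qquad\text{where }R(t)=t/\tau(t).$$
The rational function $R$ has degree two. On $\T$ it is a unimodular multiple of $\exp(2i\arg(1-\overline ct))$, so it maps $\T$ twice over a proper arc $\Gamma$. Hence $R^{-1}(\Gamma)=\T$, and so $|\phi(\zeta)|=1$ exactly when $\zeta\in\Gamma$. By Remark \ref{record}, $E=\Gamma$.
\end{proof}

By Example \ref{everyE}, every set of positive measure that is not an arc therefore gives a $\sim$ class containing more than one unitary equivalence class. For finite unions of arcs, the set itself determines the class.

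\begin{Theorem}\label{finitegap}
Let $A,B\in\VV_1$. Suppose that $a$ is reflectionless and that $E=E_a$ is a finite union of arcs. Then $A\sim B$ if and only if $b$ is reflectionless and $E_b=E$.
\end{Theorem}

\begin{proof}
Necessity follows from Theorem \ref{classes}. For sufficiency we may assume $E\ne\T$, since otherwise $a=b=0$. By symmetry it is enough to verify condition (3) of Proposition \ref{upgrade}. Let $v$ be the Schur function equal to $\overline a$ on $E$, put $G_a=(1+av)/(1-av)$, and define $G_b$ analogously. Let $\delta(\zeta)$ be the distance from $\zeta$ to the endpoints of the components of $E$.

The function $G_a$ is the Herglotz integral of a probability measure, and by \eqref{mass} this measure is carried by $E$. Hence $|v|=1$ and $|G_a|\leqslant2/\delta$ on $\T\setminus E$. Since $|\arg G_a|\leqslant\pi/2$ and $G_a>0$ on $E$, we also have
$$\log G_a(z)=i\int_{\T\setminus E}\frac{\zeta+z}{\zeta-z}\arg G_a(\zeta)\,dm(\zeta),$$
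which is $O(1+|\log\delta|)$ on $E$. The same applies to $G_b$. So there is a positive integer $N$ with $|G_a|+|G_b|=O(\delta^{-N})$ on $\T$.

The function $F_E^2$ is rational, with a simple zero or pole at each endpoint. Therefore $|1-\alpha_E^2|=4|F_E|/|1+F_E|^2=O(\delta^{1/2})$ on $\T$. Put
$$\phi=(1-\alpha_E^2)^{2N}\,\frac{1-bv}{1-av}=\tfrac12(1-\alpha_E^2)^{2N}(1-bv)(1+G_a).$$
This is a nonzero function of the Smirnov class that is bounded on $\T$, so $\phi\in H^\infty$. On $\T\setminus E$ the functions $a,b,v$ are unimodular and $\alpha_E$ is real, which gives $a\phi=b\overline\phi$. On $E$ we have $1+G_a=2/(1-|a|^2)$ and $1+G_b=2/(1-|b|^2)$, so
$$|\phi|/r\leqslant|1-\alpha_E^2|^{2N}(1+G_a)^{1/2}(1+G_b)^{1/2}=O(1).$$
A small positive multiple of $\phi$ is the required function.
\end{proof}

Finally we consider $\sim_q$. The next theorem extends \cite[Theorem 9.3]{GMR} to every finite $n$, with no hypothesis on $B$.

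\begin{Theorem}\label{qinner}
Let $A\in\VV_n$, $n<\infty$, have an inner Liv\v{s}ic function. Then every partial isometry $B$ with $A\sim_qB$ is isomorphic to $A$.
\end{Theorem}

\begin{proof}
Let $X:A\to B$ and $Y:B\to A$ be injective morphisms, and let $(\Phi,\Psi)$ be the multiplier of $Z=YX$. Applying \eqref{symbols} to $Z^k$ shows that $\Phi(z)$ and $\Psi(z)$ have spectral radius at most $\|Z\|$. So the coefficients of their characteristic polynomials lie in $H^\infty$. On $\T$ we have $\Phi a=a\Psi^*$ with $a$ unitary, so the coefficients for $\Phi$ are the conjugates of those for $\Psi$. Hence they are constant, and the Cayley--Hamilton theorem gives a monic polynomial $\pi$ with $\pi(Z)=0$. Since $Z$ is injective, we may cancel powers of $Z$ and assume $\pi(0)\ne0$. Then $Z$ is invertible, and $Z^{-1}$ is a polynomial in $Z$, hence a morphism. It follows that $Y$ is bijective and that $Y^{-1}=XZ^{-1}$ is a morphism.
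\end{proof}

\begin{Theorem}\label{qconverse}
If $A\in\VV_1$ and $w_A$ is not inner, then there is a $B\in\VV_1$ with $A\sim_qB$ that is not isomorphic to $A$.
\end{Theorem}

\begin{proof}
As sets, $\DD(0)=\DD(z/2)=H^2\oplus H^2_-$, so the corresponding partial isometries are isomorphic. We may therefore assume $a\ne0$. Choose $\varepsilon>0$ and a set $K$ with $0<m(K)<1$ on which $\varepsilon\leqslant|a|\leqslant1-\varepsilon$. On $K$ the form $q_a(f,g)$ is comparable to $|f|^2+|g|^2$, so $M_\theta$ is a multiplier of $\DD(a)$ for every $\theta\in\mathscr A_K$. Put $\alpha=\alpha_K$ and $\theta=1+\alpha^2$. Let $\H_B$ be the Hilbert space of those $x\in\H_A$ for which
$$\|x\|_B^2:=\|x\|^2+\int_K\frac{|g_x-\overline af_x|^2}{|\theta|^2}\,dm<\infty .$$
Then $M_\theta$ maps $\H_A$ boundedly and injectively into $\H_B$. Since $\theta(0)\ne0$, the closed subspaces $\I_A\cap\H_B$ and $\F_A\cap\H_B$ have codimension one in $\H_B$. By \eqref{action}, $A$ maps the first onto the second and preserves $\|\cdot\|_B$. Let $B$ be the resulting partial isometry on $\H_B$. If $B$ were unitary on a nonzero subspace, then $A$ would be unitary on the closure of that subspace in $\H_A$. So $B\in\VV_1$. The inclusion $\H_B\subset\H_A$ and the map $M_\theta$ show that $A\sim_qB$.

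Suppose there were an isomorphism from $A$ to $B$. Then $\H_B$ would be the range of a multiplier of $\DD(a)$. Scalar multipliers commute, so $M_\alpha\H_B\subset\H_B$. Now $(1,\overline a)\in\H_B$, so $(\alpha,\overline\alpha\,\overline a)\in\H_B$. On $K$ we have $|\theta|=2|\Re\alpha|$ and $F_K^2<0$, and it follows that
$$\infty>\int_K\Big(\frac{\Im\alpha}{\Re\alpha}\Big)^2dm=\int_K\frac{4|F_K^2|}{(1+F_K^2)^2}\,dm .$$
But $F_K^2$ maps $\D$ into the upper half-plane and is real on $\T$, so it is a Cayley transform of an inner function. By L\"owner's lemma, its distribution is the harmonic measure of the half-plane at $F_K^2(0)$. This measure has a positive continuous density at $-1$, and $K=\{F_K^2<0\}$. The last integral therefore diverges, a contradiction.
\end{proof}

\begin{Example}
For $n\geqslant2$ there are further nontrivial classes, even with polynomial Liv\v{s}ic functions. Let $N_k$ be the nilpotent Jordan block of size $k$. The decomposition $H^2=z^kH^2\oplus(z^kH^2)^\perp$ shows that $S\oplus N_k\unitary S$, and clearly $S\unitary S\oplus N_k$. Hence the operators $S^*\oplus S\oplus N_k\in\VV_2$, $k\geqslant1$, all lie in one $\sim$ class. Their Liv\v{s}ic functions are $\operatorname{diag}(0,z^k)$, which are not uniform, and no two of the operators are unitarily equivalent. For $n=\infty$, Timotin's example $\bigoplus_{k\geqslant1}N_k\sim\bigoplus_{k\geqslant2}N_k$ \cite[Section 4]{Tim} shows that Theorem \ref{general} fails even for inner functions.
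\end{Example}

\begin{thebibliography}{99}

\bibitem{Ale} A.~B. Aleksandrov, \emph{Isometric embeddings of coinvariant subspaces of the shift operator}, Zap. Nauchn. Sem. POMI \textbf{232} (1996), 5--15.

\bibitem{BLY} R.~Bessonov, M.~Luki\'c, and P.~Yuditskii, \emph{Reflectionless canonical systems, II. Almost periodicity and character-automorphic Fourier transforms}, arXiv:2011.05266.

\bibitem{BRS} J.~Breuer, E.~Ryckman, and B.~Simon, \emph{Equality of the spectral and dynamical definitions of reflection}, Comm. Math. Phys. \textbf{295} (2010); arXiv:0905.3724.

\bibitem{CEV} J.~S. Christiansen, B.~Eichinger, and T.~VandenBoom, \emph{Finite-gap CMV matrices: periodic coordinates and a magic formula}, arXiv:1902.05850.

\bibitem{Chu} M.~E. Chumakin, \emph{Generalized resolvents of isometric operators}, Sibirsk. Mat. Zh. \textbf{8} (1967), 876--892.

\bibitem{Cro} R.~B. Crofoot, \emph{Multipliers between invariant subspaces of the backward shift}, Pacific J. Math. \textbf{166} (1994), 225--246.

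\bibitem{Dur} P.~L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, New York, 1970.

\bibitem{FHR} E.~Fricain, A.~Hartmann, and W.~T. Ross, \emph{Multipliers between model spaces}, Studia Math. \textbf{240} (2018); arXiv:1605.07418.

\bibitem{GMR} S.~R. Garcia, R.~T.~W. Martin, and W.~T. Ross, \emph{Partial orders on partial isometries}, J. Operator Theory \textbf{75} (2016), no.~2; arXiv:1501.04888.

\bibitem{Liv} M.~S. Liv\v{s}ic, \emph{Isometric operators with equal deficiency indices, quasi-unitary operators}, Amer. Math. Soc. Transl. (2) \textbf{13} (1960), 85--103.

\bibitem{Mar} R.~T.~W. Martin, \emph{Extensions of symmetric operators I: The inner characteristic function case}, arXiv:1403.4450.

\bibitem{NV} N.~K. Nikolskii and V.~I. Vasyunin, \emph{Notes on two function models}, The Bieberbach conjecture, Math. Surveys Monogr., vol.~21, Amer. Math. Soc., 1986, pp.~113--141.

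\bibitem{PY} F.~Peherstorfer and P.~Yuditskii, \emph{Almost periodic Verblunsky coefficients and reproducing kernels on Riemann surfaces}, J. Approx. Theory \textbf{139} (2006), 91--106.

\bibitem{Pom} Ch.~Pommerenke, \emph{\"Uber die analytische Kapazit\"at}, Arch. Math. \textbf{11} (1960), 270--277.

\bibitem{Sar} D.~Sarason, \emph{Nearly invariant subspaces of the backward shift}, Oper. Theory Adv. Appl., vol.~35, Birkh\"auser, 1988, pp.~481--493.

\bibitem{SY} M.~Sodin and P.~Yuditskii, \emph{Almost periodic Jacobi matrices with homogeneous spectrum, infinite-dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions}, J. Geom. Anal. \textbf{7} (1997), 387--435.

\bibitem{NF} B.~Sz.-Nagy, C.~Foias, H.~Bercovici, and L.~K\'erchy, \emph{Harmonic analysis of operators on Hilbert space}, 2nd ed., Springer, New York, 2010.

\bibitem{Tim} D.~Timotin, \emph{On a preorder relation for contractions}, Acta Sci. Math. (Szeged) \textbf{82} (2016); arXiv:1507.07128.

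\end{thebibliography}

\end{document}
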